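\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rr}{\mathfrak r}
\newcommand{\e}{\operatorname{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{thm}

\begin{document}

\title{Curve Singularities of Tame Cohen--Macaulay Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drozd and Greuel determined the reduced curve singularities of tame Cohen--Macaulay type. We settle the non-reduced case, over an uncountable algebraically closed field $k$ of characteristic different from $2$. A non-reduced Cohen--Macaulay curve singularity is tame if it is $k[[x,y]]/(y^2)$ or a birational extension of $k[[x,y]]/(y^2(x^2-y^r))$ with $1\le r\le\infty$, and it is wild otherwise. The first section constructs the wild families, in every characteristic. The second proves tameness of the remaining rings by approximating them with reduced curves. The third carries the wild families down to rings that are not complete.
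\end{abstract}

\maketitle

Let $k$ be an algebraically closed field. By a \emph{curve singularity} we mean a one-dimensional complete Cohen--Macaulay (CM) local $k$-algebra $R$ with residue field $k$. A \emph{birational extension} of $R$ is a module-finite $R$-subalgebra of its total quotient ring, and such an extension is said to \emph{dominate} $R$. Roughly, $R$ is tame if its indecomposable maximal Cohen--Macaulay (MCM) modules come in one-parameter families, and wild if classifying them includes classifying pairs of matrices. For reduced $R$, Drozd and Greuel \cite{DG} proved that a curve of infinite CM type is tame if it dominates one of the plane curves $T_{pq}$ and wild if it does not.

For non-reduced curves the picture has been incomplete. The rings $A_\infty=k[[x,y]]/(y^2)$ and $D_\infty=k[[x,y]]/(xy^2)$ have countable CM type \cite{BGS}. Leuschke and Wiegand \cite{LW} showed that these two and one birational extension of $D_\infty$ are the only curves of bounded but infinite CM type. Burban and Drozd \cite{BD} proved that
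\[
T_{\infty q}=k[[x,y]]/\bigl(y^2(x^2-y^{q-2})\bigr)\qquad(3\le q\le\infty,\quad y^\infty:=0)
\]
is tame in characteristic zero. Burban and Gnedin \cite{BG}, who survey the subject, proved tameness of $k[[x,y,z]]/(xy,y^q-z^2)$ and $k[[x,y,z]]/(xy,z^2)$. To our knowledge it has not been determined which other non-reduced curves are tame.

We show that the tame non-reduced curves are exactly $A_\infty$ and those that dominate some $T_{\infty q}$, and that all others are wild (Theorem~\ref{main}). Along the way we extend the tameness of the $T_{\infty q}$ to odd characteristic. The resulting classification of all curve singularities is Theorem~\ref{summary}. In characteristic $2$ we prove only the wildness statement, Theorem~\ref{wild}.

The strategy is the one used in \cite{LW} for bounded type. One divides nilpotent elements by powers of a reduction of the maximal ideal, obtains a birational extension, and pulls back a matrix problem from an Artinian quotient. When no large matrix problem appears, one finds a plane curve that $R$ dominates. The descent principle of \cite{LW} is used in \S3.

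\section{Wild curve singularities}

In this section $k$ has arbitrary characteristic, and $\otimes$ means $\otimes_k$. Let $(R,\m)$ be a curve singularity, and choose $t\in\m$ generating a reduction of $\m$. Put $O=k[[t]]$ and $F=k((t))$. Then $R$ is $O$-free of rank equal to the multiplicity $\e(R)$, and $K=R[1/t]$ is its total quotient ring. A module $M$ has \emph{constant rank} $n$ if $K\otimes_RM\cong K^n$.

The blow-up $B=R[\m/t]$ is a birational extension with $\m B=tB$. It is a product of local rings. Their ranks over $O$ are the lengths of the points of $\Spec B/tB$, the projectivized tangent cone of $R$.

Let $\Lambda=k\langle u_1,u_2\rangle$ be the free algebra. We call $R$ \emph{wild} if there is a finitely generated $R$--$\Lambda$-bimodule $\mathcal M$, flat over $\Lambda$, such that $L\mapsto\mathcal M\otimes_\Lambda L$ takes finite-dimensional $\Lambda$-modules to MCM modules and preserves indecomposability and non-isomorphism.

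We need the following matrices over $\Lambda$:
\[
X=\begin{bmatrix}0&0&0&0\\1&0&0&0\\0&1&0&0\\0&0&0&0\end{bmatrix},\qquad
Y=\begin{bmatrix}0&u_2&0&u_1\\0&0&0&0\\0&0&0&0\\0&0&1&0\end{bmatrix}.
\]
When two $\Lambda$-modules $L,L'$ are in play, a prime marks the operator on the second. The first lemma is a variant of the classical proof that similarity of matrices over a ring of length two is wild; compare \cite{Bo}.

\begin{lemma}\label{gadget}
Let $L,L'$ be $\Lambda$-modules, and let $E,P,P^*:L^4\to L'^4$ be $k$-linear maps with
\[
EX=X'E,\qquad EY-Y'E=PX\pm X'P+X'P^*X.
\]
Then, after reordering the coordinates, $E$ is block triangular, and its four diagonal blocks are one and the same $\Lambda$-homomorphism $g:L\to L'$.
\end{lemma}

\begin{proof}
The first equation gives
\[
E=\begin{bmatrix}g&0&0&0\\g_1&g&0&0\\g_2&g_1&g&c\\h&0&0&d\end{bmatrix},
\]
which is triangular for the order $1,4,2,3$. The entries $(4,3)$, $(1,4)$, $(2,3)$ and $(1,2)$ of the second equation read
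\[
d-g=0,\quad gu_1-u_1d=0,\quad 0=\pm P_{13},\quad gu_2-u_2g=P_{13}.
\]
Hence $d=g$, and $g$ commutes with $u_1$ and $u_2$.
\end{proof}

The pullback construction in the next proof goes back to Drozd and Ro\u\i ter \cite{DR}. We use it in the form given by Wiegand \cite{W}, which also underlies \cite{LW}.

\begin{prop}\label{pairs}
Let $S$ be a birational extension of $R$, and let $\cc$ be an ideal of $S$ that contains a power of $t$ and lies in the Jacobson radical. Put $C=S/\cc$, and let $A\subseteq C$ be a subalgebra containing the image of $R$. Assume one of the following:
\begin{enumerate}
\item $A=k$, and $C$ is local of length $4$ and embedding dimension at least $2$;
\item $A=k[t]/(t^2)$, and $C$ has an $A$-basis $1,\alpha,\beta_1$ with $\alpha^2=\alpha\beta_1=0$ and $\beta_1^2=\theta t\beta_1$ for some $\theta\in k$;
\item $A=k$ and $C\cong k[x,y]/(x,y)^2\times k$;
\item $A=k$ and $C\cong k[x]/(x^2)\times k^3$.
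\end{enumerate}
Then $R$ is wild. Moreover, $\mathcal M$ can be chosen so that $\mathcal M\otimes_\Lambda L$ has constant rank $m\dim_kL$ for every $L$, where $m$ is $2$ or $4$.
\end{prop}

\begin{proof}
In each case we choose an $A$-basis $1,\alpha,\beta_1,\dots,\beta_r$ of $C$ and $m\times m$ matrices $Z_1,\dots,Z_r$ over $A\otimes\Lambda$.

In (1), choose a basis $\alpha,\beta_1,\beta_2$ of the radical with $\beta_2$ in the socle and
\[
\alpha^2=0,\qquad\alpha\beta_1=\sigma\beta_2,\qquad\beta_1^2=\tau\beta_2\qquad(\sigma,\tau\in k).
\]
In embedding dimension $3$ any basis will do. In embedding dimension $2$, let $\beta_2$ span the square of the radical; then $\alpha$ exists because a binary quadratic form over $k$ has a non-trivial zero. Take $Z_1=X$ and $Z_2=Y$.

In (2), take $Z_1=X+tY$.

In (3), let $\alpha,\beta_1$ be a basis of the radical, and let $\beta_2$ be the idempotent of the factor $k$. Take
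\[
Z_1=\begin{bmatrix}0&u_1\\1&u_2\end{bmatrix},\qquad Z_2=\begin{bmatrix}1&0\\0&0\end{bmatrix}.
\]

In (4), let $\alpha$ span the radical, and let $\beta_1,\beta_2,\beta_3$ be the idempotents of the three factors $k$. Take the idempotent matrices
\[
Z_1=\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad Z_2=\begin{bmatrix}1&1\\0&0\end{bmatrix},\quad
Z_3=\begin{bmatrix}1\\u_1\end{bmatrix}\begin{bmatrix}1-u_2u_1&u_2\end{bmatrix}.
\]

Put $\Psi=\alpha+\sum\beta_iZ_i$. For a $\Lambda$-module $L$, set $N=L^m$ and
\[
V_L=(A\otimes N)\oplus\Psi(A\otimes N)\subseteq C\otimes N.
\]
Let $M_L$ be the preimage of $V_L$ in $S\otimes N$. It is an $R$-submodule. The quotient $(S\otimes N)/M_L$ is naturally isomorphic, as a vector space, to $\bigoplus_i\beta_i(A\otimes N)$. It follows that $\mathcal M:=M_\Lambda$ is a finitely generated bimodule, projective over $\Lambda$, with $\mathcal M\otimes_\Lambda L=M_L$. If $L$ is finite-dimensional, then $M_L$ is MCM of constant rank $\dim_kN$.

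Now let $L,L'$ be finite-dimensional, and let $\varphi:M_L\to M_{L'}$ be $R$-linear. It extends to a $K$-linear map. Since $SM_L=S\otimes N$, the extension lies in $S\otimes\Hom_k(N,N')$. Its reduction $\bar\varphi$ modulo $\cc$ carries $V_L$ into $V_{L'}$. Thus there are $E,P,G,Q\in A\otimes\Hom_k(N,N')$ with $\bar\varphi=E+\Psi'P$ and $\bar\varphi\Psi=G+\Psi'Q$, whence
\begin{equation}\label{riccati}
E\Psi-\Psi'Q+\Psi'P\Psi=G.
\end{equation}
The coefficients of $\alpha$ and of the $\beta_i$ on the left must vanish. In every case the coefficient of $\alpha$ gives $Q=E$. We use the others to produce a $\Lambda$-homomorphism $g:L\to L'$.

{\bf Case 1.} The coefficients of $\beta_1$ and $\beta_2$ give $EX=X'E$ and
\[
EY-Y'E=-\sigma(PX+X'P)-\tau X'PX.
\]
Lemma~\ref{gadget} applies to $E$.

{\bf Case 2.} Write $E=E_0+tE_1$ and $P=P_0+tP_1$. The coefficient of $\beta_1$ gives $E_0X=X'E_0$ and
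\[
E_0Y-Y'E_0=-E_1X+X'E_1-\theta X'P_0X.
\]
Lemma~\ref{gadget} applies to $E_0$.

{\bf Cases 3 and 4.} If $\beta_i$ is idempotent, then so is $Z_i$, and \eqref{riccati} gives $EZ_i-Z_i'E+Z_i'PZ_i=0$. Multiplying by $1-Z_i'$ on the left, and separately by $1-Z_i$ on the right, we get
\begin{equation}\label{idem}
EZ_i=Z_i'EZ_i=Z_i'E,\qquad Z_i'PZ_i=0.
\end{equation}
In particular $E=\operatorname{diag}(g,d)$ for some linear maps $g,d$. In Case 3 we also have $EZ_1=Z_1'E$, which says that $d=g$ and $g$ is $\Lambda$-linear. In Case 4, commutation with $Z_2$ gives $d=g$. The upper right entry of $Z_3$ then gives $gu_2=u_2g$. The image of $Z_3$ is the graph of $u_1$, and $E$ carries it into the image of $Z_3'$, so $gu_1=u_1g$.

In every case one maximal ideal of $C$ contains $\alpha$ and all the $\beta_i$. Modulo this ideal, $\varphi$ is block triangular with all diagonal blocks equal to $g$. Hence $g$ is an isomorphism whenever $\varphi$ is, and so the functor preserves non-isomorphism.

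Finally, suppose that $L=L'$ is indecomposable and $\varphi$ is idempotent. Then $g$ has a single eigenvalue $\lambda$. We claim that $\lambda$ is the only eigenvalue of $\varphi$ modulo any maximal ideal of $S$. For the maximal ideal just considered, this is clear. Any other one occurs in Case 3 or 4, and there $\varphi$ reduces to $E+Z_iP$ with $Z_i$ idempotent. By \eqref{idem}, this operator acts as $E$ on both $Z_iN$ and $N/Z_iN$, and the claim follows. Thus $\varphi$ or $1-\varphi$ is an idempotent matrix with entries in the Jacobson radical of $S$, and so is zero. Therefore $M_L$ is indecomposable.
\end{proof}

The next lemma uses nilpotent elements to reach one of these four situations.

\begin{lemma}\label{stretch}
Suppose that $R$ is not reduced. Assume that $\e(R)\ge5$, or that $\e(R)=4$ and $B$ has a local factor of rank at least $3$. Then $R$ satisfies the hypothesis of Proposition~\ref{pairs}.
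\end{lemma}

\begin{proof}
Choose a non-zero ideal $J$ of $K$ with $J^2=0$. Put $J_0=J\cap B$ and $S_0=B+t^{-1}J_0$. This is a birational extension with the same idempotents as $B$, and $R\subseteq k+tS_0$. The algebra $D=S_0/tS_0$ has length $\e(R)$, and the lengths of its local factors are the ranks of those of $B$.

Since $tS_0=tB+J_0$ and $B\cap t^{-1}J_0=J_0$, the algebra $D$ is a trivial extension
\[
D=\bar D\ltimes W,\qquad\bar D=B/(tB+J_0),\qquad W=t^{-1}J_0/J_0\ne0.
\]
Let $\rr$ and $\bar\rr$ be the radicals of $D$ and $\bar D$. Then $\rr/\rr^2=\bar\rr/\bar\rr^2\oplus W/\bar\rr W$. Consequently $\dim\rr/\rr^2\ge2$ unless $\dim\rr=1$.

It suffices to find a subalgebra $D_1\subseteq D$ and a nilpotent ideal $I$ of $D_1$ such that $D_1/I$ is one of the algebras in (1), (3) or (4). We can then take $S$ and $\cc$ to be the preimages of $D_1$ and $I$ in $S_0$.

If $\dim\rr\ge3$, the local algebra $D_1=k+\rr$ has length at least $4$ and embedding dimension at least $2$. It therefore has a quotient as in (1).

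If $\dim\rr=2$, then $\rr^2=0$. The radical lies either in one local factor of length $3$ or in two of length $2$. In both cases our hypothesis forces $D$ to have a further factor $k$. Hence $D$ has a subalgebra $(k+\rr)\times k$ as in (3).

If $\dim\rr=1$, then $D\cong k[x]/(x^2)\times k^s$, and $s\ge3$ by hypothesis. Hence $D$ has a subalgebra as in (4).
\end{proof}

\begin{thm}\label{wild}
Let $R$ be a non-reduced curve singularity over an algebraically closed field. Then $R$ is wild, with a family as in Proposition~\ref{pairs}, unless one of the following holds:
\begin{enumerate}
\item[(a)] $\e(R)=2$;
\item[(b)] $\e(R)=3$, the ring $R$ has two minimal primes $\mathfrak p$ and $\mathfrak q$, and $R/(\mathfrak p+\mathfrak q)$ has length at most $2$;
\item[(c)] $\e(R)=4$, and every point of the projectivized tangent cone has length at most $2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{stretch} we may assume that $\e(R)=3$. Then $K$ is a non-reduced $F$-algebra of dimension $3$. Either it is local with residue field $F$, or $K=F[\epsilon]\times F$ with $\epsilon^2=0$.

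Suppose that $K$ is local, with maximal ideal $\n$. Then $R=O\oplus(R\cap\n)$. Choose a basis $v,w$ of $R\cap\n$ with $v\n=0$. Then $w^2\in Ov$. Put $\alpha=v/t^6$, $\beta_1=w/t^2$ and $S=O+O\alpha+O\beta_1$. We have $\alpha^2=\alpha\beta_1=0$ and $\beta_1^2\in t^2O\alpha$, so $S$ is a ring. Also $R\subseteq O+t^2S$. Thus Proposition~\ref{pairs}(2) applies, with $\cc=t^2S$ and $\theta=0$.

Suppose that $K=F[\epsilon]\times F$, and let $f=(0,1)$. Scale $\epsilon$ so that $R\cap F\epsilon=O\epsilon$. The image of $R$ in $F\times F$ is $O+Ot^af$, where $a\ge1$ is the length of $R/(\mathfrak p+\mathfrak q)$. Therefore
\begin{equation}\label{cubic}
R=O\oplus Ow\oplus O\epsilon,\qquad w=t^af+\lambda\epsilon\quad(\lambda\in F).
\end{equation}
If (b) fails, then $a\ge3$. Put $\beta_1=t^{a-2}f$ and $\alpha=\epsilon/t^n$, with $n$ so large that $\epsilon,\lambda\epsilon\in t^2O\alpha$. Then $\alpha^2=\alpha\beta_1=0$ and $\beta_1^2=t^{a-2}\beta_1\in tO\beta_1$. So $S=O+O\alpha+O\beta_1$ is a ring with $R\subseteq O+t^2S$, and Proposition~\ref{pairs}(2) applies again.
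\end{proof}

\section{Tame curve singularities}

Throughout this section $k$ is uncountable and of characteristic different from $2$.

Let $\Gamma$ be a reduced affine $k$-algebra. A \emph{family} over $\Gamma$ is a finitely generated $R\widehat\otimes\Gamma$-module, flat over $\Gamma$, whose fibers at closed points are MCM. Given any nonzerodivisor $t\in\m$, a family is free over $\Gamma[[t]]$ after passage to an affine open cover of $\Spec\Gamma$. So we may think of it as an action of $R$ by matrices over $\Gamma[[t]]$.

We call $R$ \emph{tame} if every indecomposable MCM module is isomorphic to a fiber of one of countably many fixed families with $\dim\Gamma\le1$. Rings of finite or countable CM type are included. For non-reduced rings one has to allow countably many families in a fixed rank, as $A_\infty$ already shows.

For integers $p,q$ with $\frac1p+\frac1q\le\frac12$, a curve \emph{of type $T_{pq}$} is a reduced ring
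\[
k[[x,y]]/\bigl((y^2-x^{p-2})(x^2-\lambda y^{q-2})\bigr),\qquad\lambda\in k^\times,
\]
where $\lambda=1$ if the inequality is strict. Setting $p=\infty$ gives the rings $T_{\infty q}$ of the introduction. We quote the theorem for reduced curves.

\begin{prop}[Drozd--Greuel \cite{DG}]\label{reduced}
A reduced curve singularity of infinite CM type is tame if it dominates a curve of type $T_{pq}$ with $p,q$ finite, and is wild otherwise.
\end{prop}

Parts (1) and (2) of the next lemma are familiar for reduced curves. We include proofs that allow nilpotents.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A curve singularity cannot be both tame and wild.
\item A curve singularity that dominates a tame one is tame.
\item If $h(t,y)$ and $h(t,0)$ both have order $2$, then $k[[t,y]]/(y^2h)$ is isomorphic to $T_{\infty q}$ for some $4\le q\le\infty$. If $h$ is square-free, then $q$ is finite.
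\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $R$ is both. The one-dimensional $\Lambda$-modules give pairwise non-isomorphic indecomposable modules $M_{\lambda,\mu}$, for $(\lambda,\mu)\in k^2$. They are the fibers of a finitely presented $R[u_1,u_2]$-module. Choose a countable subfield $k_0$ over which this module, the multiplication table of $R$ over $O$, and the families witnessing tameness are all defined. Automorphisms of $k$ over $k_0$ act coefficientwise on $R$, and hence on isomorphism classes of modules.

Take $\lambda,\mu$ algebraically independent over $k_0$. Then $M_{\lambda,\mu}$ is isomorphic to a fiber at a point $z$ with $\operatorname{trdeg}_{k_0}k_0(z)\le1$. Some automorphism $\sigma$ of $k$ fixes $k_0(z)$ and moves $(\lambda,\mu)$. This gives $M_{\sigma\lambda,\sigma\mu}\cong M_{\lambda,\mu}$, a contradiction.

(2) Let $R$ dominate the tame ring $T$. Every $T$-linear map between MCM $R$-modules is $R$-linear, so indecomposable MCM $R$-modules remain indecomposable over $T$. Choose a nonzerodivisor $t$ in the maximal ideal of $T$, and generate $R$ over $k[[t]]$ by fractions $a_i/t^c$ with $a_i\in T$. A fiber of a family of $T$-modules is an $R$-module exactly when the matrix of each $a_i$ is divisible by $t^c$. This is a closed condition on the parameter. Restricting each family to this closed set gives the required families for $R$.

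(3) By Weierstrass preparation in $t$ and completion of the square, $h$ is a unit times $x^2-h_1(y)$. Here $x,y$ are coordinates, and $h_1$ is zero or has order $r\ge2$. In the second case write $h_1=y^ru$ with $u$ a unit, and replace $x$ by $x/\sqrt u$.
\end{proof}

The next result passes tameness to a limit in which two branches coalesce. The first step of its proof is Maranda's lifting argument \cite{Ma}, applied to the torsion part of $\Ext^1$.

\begin{prop}\label{limit}
Let $O=k[[t]]$ and $g\in tO$. Let $h\in O[y]$ be a distinguished polynomial with $h(g)\ne0$. Put
\[
T=O[y]/\bigl((y-g)^2h\bigr),\qquad T^{(N)}=O[y]/\bigl(((y-g)^2-t^{2N})h\bigr).
\]
If $T^{(N)}$ is tame for all large $N$, then $T$ is tame.
\end{prop}

\begin{proof}
The Artinian principal ideal ring $T[1/t]$ has countably many finitely generated modules, up to isomorphism. In each of them fix a finitely generated $T$-submodule $M_0$ that spans it. For $c\ge1$, the $T$-modules between $t^cM_0$ and $M_0$ form a projective variety $\mathcal X=\mathcal X(M_0,c)$. It carries a tautological family over each affine open subset. Every MCM $T$-module is isomorphic to a point of one of these countably many varieties.

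Choose a countable algebraically closed subfield $k_0$ over which $T$, all the $M_0$, and the families witnessing tameness of all the $T^{(N)}$ are defined. Each $\mathcal X$ has only countably many subvarieties defined over $k_0$. So it suffices to show that each indecomposable $M\in\mathcal X$ is isomorphic to a point on such a subvariety of dimension at most one.

We first show that a fixed truncation determines the modules in $\mathcal X$. For $M,M'\in\mathcal X$, multiplication by $t^{2c}$ on $\Ext^1_T(M,M')$ factors through $\Ext^1_T(M_0,M_0)$. Hence there is an integer $s$, depending only on $\mathcal X$, such that $t^s$ kills the $O$-torsion of $\Ext^1_T(M,M')$. Put $n=s+1$.

Given $\varphi:M\to M'/t^nM'$, the obstruction $\delta\in\Ext^1_T(M,M')$ to lifting it is killed by $t^n$, and so by $t^s$. The obstruction to lifting the induced map $M\to M'/tM'$ is $t^s\delta=0$. Thus $\varphi$ agrees modulo $t$ with a homomorphism $M\to M'$. By Nakayama's lemma, $M/t^nM\cong M'/t^nM'$ implies $M\cong M'$. Also, if $M$ is indecomposable, then so is $M/t^nM$. Otherwise the image of the local ring $\End_T(M)$ in $\End_T(M/tM)$ would contain a non-trivial idempotent.

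Now let $M\in\mathcal X$ be indecomposable. Write $M[1/t]=W_1\oplus W_2$, where $(y-g)^2$ kills $W_1$ and $h$ kills $W_2$. Let $\eta$ be the action of $y-g$ on $W_1$. Define a $k((t))$-linear operator $\rho$ to be $-1$ on $\ker\eta$, $+1$ on a complement of $\ker\eta$ in $W_1$, and $0$ on $W_2$. On $W_1$ we have $\rho^2=1$ and $\eta\rho+\rho\eta=0$, so
\[
(\eta+t^N\rho)^2=t^{2N}.
\]
Choose $N$ so large that $T^{(N)}$ is tame and $t^N\rho M\subseteq t^nM$. Replacing the operator $y$ by $y+t^N\rho$ turns $M$ into an MCM $T^{(N)}$-module $H$. We have $H/t^nH\cong M/t^nM$ as $O[y]$-modules. In particular $H$ is indecomposable.

By tameness, $H$ is isomorphic to a fiber at a point defined over an algebraically closed subfield $k_1\supseteq k_0$ with $\operatorname{trdeg}_{k_0}k_1\le1$. The set
\[
\{M'\in\mathcal X\mid M'/t^nM'\cong H/t^nH\}
\]
is locally the preimage of an orbit in a variety of finite-dimensional $k[t,y]$-modules. It is therefore constructible and defined over $k_1$. It contains $M$, so it has a $k_1$-rational point $M'$. By the first step $M'\cong M$. The Zariski closure of the point $M'$ over $k_0$ has dimension at most one, as required.
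\end{proof}

\begin{thm}\label{main}
Let $R$ be a non-reduced curve singularity over an uncountable algebraically closed field of characteristic different from $2$. The following are equivalent:
\begin{enumerate}
\item $R$ is tame;
\item $R$ is not wild;
\item $R$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem~\ref{wild};
\item $R\cong A_\infty$, or $R$ dominates $T_{\infty q}$ for some $3\le q\le\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{basic}(1) gives (1)$\Rightarrow$(2), and Theorem~\ref{wild} gives (2)$\Rightarrow$(3).

Assume (3), and keep the notation of \S1. In case (a) we have $K=F[\epsilon]$ and, after scaling $\epsilon$, $R=O\oplus O\epsilon\cong A_\infty$.

In case (b), write $R$ as in \eqref{cubic}, with $a\le2$. Adding $\epsilon$ to $w$ if necessary, we may assume that $\lambda\ne0$. The element $y=t^{2-a}w$ has minimal polynomial $y^2(y-t^2)$ over $F$. Hence $R$ dominates $O[y]\cong T_{\infty3}$.

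In case (c), some local factor $B_1$ of $B$ is non-reduced of rank $2$. Write $B=B_1\times B_2$, where $B_2$ has rank $2$ and need not be local. Since $B=R[\m/t]$, the elements of $\m/t$ separate the maximal ideals of $B$. The space $\m$ is not a union of two proper subspaces. So we can choose $y=(y_1,y_2)\in\m$ such that the value of $y/t$ at the maximal ideal of $B_1$ differs from its values at the maximal ideals of $B_2$.

For large $c\ge2$ we have $t^cB\subseteq\m$. Adding an element of $t^cB$ to $y$, we may assume that neither $y_1$ nor $y_2$ is a scalar in $F$. Subtracting an element of $tO$, we may also assume that $y_1$ is nilpotent. Now $y_2/t$ is a unit of $B_2$, so the minimal polynomial of $y_2$ has the form
\[
h=y^2+b_1ty+b_2t^2,\qquad b_1\in O,\quad b_2\in O^\times.
\]
The minimal polynomial of $y$ is then $y^2h$, of degree $4$. Thus $R$ dominates $O[y]$, which is some $T_{\infty q}$ by Lemma~\ref{basic}(3). This proves (4).

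It remains to prove (4)$\Rightarrow$(1). The ring $A_\infty$ has countable CM type \cite{BGS}. By Lemma~\ref{basic}(2), we need only show that each $T_{\infty q}$ is tame. In characteristic zero this is the theorem of \cite{BD}; the following argument does not use that result.

For finite $q$, apply Proposition~\ref{limit} with $t=x$, $g=0$ and $h=y^{q-2}-x^2$. For large $N$ the ring $T^{(N)}$ is reduced of type $T_{2N+2,q}$, and so is tame by Proposition~\ref{reduced}.

For $q=\infty$, write $T_{\infty\infty}=O[y]/((y-t)^2y^2)$, and apply Proposition~\ref{limit} with $g=t$ and $h=y^2$. By Lemma~\ref{basic}(3), for $N\ge2$ the ring $T^{(N)}$ is isomorphic to some $T_{\infty q'}$ with $q'$ finite. We have just shown that these rings are tame.
\end{proof}

\begin{eg}
In multiplicity three the tame non-reduced rings can be listed. In \eqref{cubic} we have $w^2-t^aw=-t^a\lambda\epsilon\in R$, so $t^a\lambda\in O$. After changing $\lambda$ modulo $O$ and scaling $\epsilon$ by a unit, we get
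\[
R=O+O(t^af+t^{-b}\epsilon)+O\epsilon,\qquad a\in\{1,2\},\quad0\le b\le a.
\]
The two rings with $a=1$ are $D_\infty$ and $k[[x,y,z]]/(xy,yz,z^2)$, which have bounded type \cite{LW}. The three with $a=2$ are $T_{\infty3}$ and two of its birational extensions. Every other non-reduced curve of multiplicity three is wild.
\end{eg}

Combining Theorem~\ref{main} with Proposition~\ref{reduced}, we obtain the full classification.

\begin{thm}\label{summary}
Let $R$ be a curve singularity, reduced or not, over an uncountable algebraically closed field of characteristic different from $2$. Then $R$ is tame if and only if one of the following holds:
\begin{enumerate}
\item $R$ has finite CM type;
\item $R\cong k[[x,y]]/(y^2)$;
\item $R$ dominates a curve of type $T_{pq}$, where $\frac1p+\frac1q\le\frac12$ and $p,q$ may be infinite.
\end{enumerate}
In all other cases $R$ is wild.
\end{thm}

\section{Descent from the completion}

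The modules built in \S1 have constant rank, and this allows them to descend to rings that are not complete. We use the following result.

\begin{prop}[{\cite[Corollary 2.2]{LW}}]\label{extended}
Let $R$ be a one-dimensional CM local ring. Every finitely generated $\widehat R$-module of constant rank is the completion of a finitely generated $R$-module of the same constant rank.
\end{prop}

\begin{thm}
Let $R$ be a one-dimensional CM local ring that contains a field and has algebraically closed residue field $k$. Assume that $\widehat R$ is not reduced and satisfies none of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem~\ref{wild}. Then there are an integer $m\in\{2,4\}$ and an injection $L\mapsto N_L$ from isomorphism classes of finite-dimensional $k\langle u_1,u_2\rangle$-modules to isomorphism classes of MCM $R$-modules such that
\begin{enumerate}
\item $N_L$ has constant rank $m\dim_kL$, and
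\item $N_L$ is indecomposable whenever $L$ is.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a coefficient field of $\widehat R$. Theorem~\ref{wild} provides MCM $\widehat R$-modules $M_L$ of constant rank $m\dim_kL$. By Proposition~\ref{extended}, $M_L\cong\widehat{N_L}$ for some $R$-module $N_L$ of that constant rank, and $N_L$ is MCM because its completion is. An isomorphism $N_L\cong N_{L'}$ completes to an isomorphism $M_L\cong M_{L'}$, which forces $L\cong L'$. A non-trivial decomposition of $N_L$ completes to one of $M_L$, which forces $L$ to decompose.
\end{proof}

The theorem applies even when $R$ itself has no nilpotent elements. For example, by Lech's theorem \cite{Le}, the rings $k[[x,y]]/(y^3)$ and $k[[x,y]]/(y^2(y-x^3))$ are completions of one-dimensional local domains. Both fail conditions (a)--(c).

\begin{thebibliography}{BGS}

\bibitem[Bo]{Bo} V. M. Bondarenko, \emph{The similarity of matrices over rings of residue classes}, Mathematics Collection, Naukova Dumka, Kiev, 1976, 275--277.

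\bibitem[BGS]{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. \textbf{88} (1987), 165--182.

\bibitem[BD]{BD} I. Burban and Yu. Drozd, \emph{Maximal Cohen--Macaulay modules over non-isolated surface singularities and matrix problems}, Mem. Amer. Math. Soc. \textbf{248} (2017), no.~1178.

\bibitem[BG]{BG} I. Burban and W. Gnedin, \emph{Cohen--Macaulay modules over some non-reduced curve singularities}, J. Pure Appl. Algebra \textbf{220} (2016), 3777--3815.

\bibitem[DG]{DG} Yu. A. Drozd and G.-M. Greuel, \emph{Cohen--Macaulay module type}, Compositio Math. \textbf{89} (1993), 315--338.

\bibitem[DR]{DR} Yu. A. Drozd and A. V. Ro\u\i ter, \emph{Commutative rings with a finite number of indecomposable integral representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967), 783--798.

\bibitem[Le]{Le} C. Lech, \emph{A method for constructing bad Noetherian local rings}, Lecture Notes in Math. \textbf{1183}, Springer, 1986, 241--247.

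\bibitem[LW]{LW} G. J. Leuschke and R. Wiegand, \emph{Local rings of bounded Cohen--Macaulay type}, Algebr. Represent. Theory \textbf{8} (2005), 225--238.

\bibitem[Ma]{Ma} J.-M. Maranda, \emph{On $\mathfrak P$-adic integral representations of finite groups}, Canad. J. Math. \textbf{5} (1953), 344--355.

\bibitem[W]{W} R. Wiegand, \emph{Noetherian rings of bounded representation type}, Commutative Algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 497--516.

\end{thebibliography}

\end{document}
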